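\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\title{Topological inductive constructions for gain-sparse surface graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study surface graphs subject to a sparsity count $|E(H)|\le 2|V(H)|-\ell(H)$, where $\ell(H)$ may depend on the subgroup of the fundamental group carried by $H$. For all surfaces of finite type and all supermodular counts satisfying mild conditions, the tight graphs are generated from finitely many irreducibles by digon, triangle and quadrilateral splits. The irreducibles have order at most linear in the genus and the number of punctures, with a constant independent of the count. This covers the $(2,3,2)$, $(2,3,1)$ and $(2,3,1,0)$ gain counts of rigidity theory and the non matroidal $(2,4)$ count, and it extends to sparse graphs that are not tight.
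\end{abstract}

\maketitle

\section{Introduction}

A class of embedded graphs is easiest to work with when its members can be grown from finitely many base graphs by local moves. We consider classes defined by counting edges. For a graph $G=(V,E)$ put $\gamma(G)=2|V|-|E|$. Call $G$ $(2,l)$-sparse if $\gamma(H)\ge l$ for each connected subgraph $H$ with a cycle, and $(2,l)$-tight if moreover $G$ is connected and $\gamma(G)=l$. In the rigidity theory of symmetric frameworks the constant $l$ is replaced by a number that depends on a group attached to $H$. Examples of such gain counts are $(2,3,2)$-sparsity for the flat torus \cite{Ross}, $(2,3,1)$-sparsity for rotational symmetry \cite{JKT} and $(2,3,1,0)$-sparsity for closed hyperbolic surfaces \cite{DLMNSV}.

Cruickshank, Kitson, Power and Shakir \cite{CKPS} reduce $(2,2)$-tight surface graphs by contracting faces of degree two, three and four. They show that the sphere, the plane, the annulus and the torus have finitely many irreducible graphs, and they conjecture the same for all surfaces of finite type. Constructions of this kind were found by Fekete, Jord\'an and Whiteley \cite{FJW} for plane Laman graphs, and by Cruickshank and Schulze \cite{CS} for the $(2,3,2)$ and $(2,3,1)$ counts on the annulus. The latter authors apply them to symmetric contact systems and pseudotriangulations, and propose an extension to other symmetry groups.

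We prove one finiteness theorem for all of these counts on all surfaces of finite type, with a bound of the optimal order. The model is the theory of irreducible triangulations, where finiteness is due to Barnette and Edelson \cite{BE} and linear bounds to Nakamoto and Ota \cite{NO} and Joret and Wood \cite{JW}. See Power \cite{Pow} for finiteness results concerning counts based on $3|V|-|E|$.

The argument of \cite{CKPS} relies on the two subgraphs that block the contractions of a quadrilateral being disjoint. This fails for other counts, and we use a metric argument instead. Blockers are bounded by paths along which a certain height function grows almost as fast as possible. This forces the height function to have a saddle at every vertex deep inside a quadrangulated disc, and there is room for only a few well separated saddles.

\subsection{Summary of main results}

Sections \ref{sec_surf} to \ref{sec_moves} define counts and irreducible graphs and collect their basic properties. Let $\Sigma$ have Euler genus $g$ and $b$ punctures; it need not be orientable. Constants implied by $O(\cdot)$ are absolute throughout the paper.

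\begin{itemize}
\item Theorem \ref{thm_squares} bounds the order of an irreducible graph linearly in terms of the total degree of the faces that are not quadrilaterals. It holds for every count.
\item Theorem \ref{thm_triangles} bounds the number of triangles when the count is supermodular.
\item Theorem \ref{thm_main} is the main result. For a supermodular count, every irreducible sparse $\Sigma$-graph $G$ satisfies
\[ |V(G)|=O(g+b+\gamma(G)+1). \]
This is best possible up to the constant.
\item Corollary \ref{cor_finite} gives the resulting inductive construction of the tight graphs from finitely many base graphs. It applies to the gain counts above and to $(2,l)$-tight graphs for $l=2,3,4$. The case $l=2$ is \cite[Conjecture 5.1]{CKPS}.
\end{itemize}
Our constant is very large and we do not list the irreducibles. We also leave open whether the bound on triangles really needs supermodularity (Conjecture \ref{conj_all}).

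\section{Surfaces and surface graphs}
\label{sec_surf}

Graphs are finite and may have loops and parallel edges, which count as cycles of length one and two. The surface $\Sigma$ is a closed connected surface of Euler genus $g$ with $b$ points removed, so $\chi(\Sigma)=2-g-b$. A surface with boundary is replaced by its interior. A \emph{$\Sigma$-graph} is a graph embedded in $\Sigma$, and two $\Sigma$-graphs are isomorphic if a homeomorphism takes one to the other.

The degree $|F|$ of a face $F$ is the total length of its boundary walks. Faces need not be discs. The words \emph{digon}, \emph{triangle} and \emph{quadrilateral} always mean faces that are open discs, of degree $2$, $3$ and $4$. We write $f_3$ for the number of triangles. Euler's formula takes the form
\begin{equation}\label{eq_euler}
\sum_F\bigl(|F|-4\chi(F)\bigr)=2\gamma(G)-4\chi(\Sigma).
\end{equation}

If $H$ is a connected graph with a map to $\Sigma$, the \emph{group} $\pi(H)$ is the image of $\pi_1(H)$ in $\pi_1(\Sigma)$. It is defined up to conjugacy.

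We use the standard bound on the number of isotopy classes of disjoint curves, which comes from cutting along the curves and adding Euler characteristics (compare \cite[Chapter 4]{MT}).

\begin{lem}\label{lem_curves}
Let $N$ be a compact connected surface with nonempty boundary. Take finitely many disjoint curves in $N$, each a non contractible simple closed curve or a proper simple arc that does not cut off a disc. They fall into $O(2-\chi(N))$ classes, such that a class with $s\ge2$ members consists of parallel curves $c_1,\dots,c_s$ in an annulus or a rectangle between $c_1$ and $c_s$. These annuli and rectangles are pairwise disjoint.\qed
\end{lem}

\section{Sparsity counts}
\label{sec_counts}

A \emph{count} on $\Sigma$ is a function $\ell$ from the subgroups of $\pi_1(\Sigma)$ to $\{0,1,2,3,4\}$, constant on conjugacy classes, such that
\begin{enumerate}[(C1)]
\item $\ell(A)\ge\ell(B)$ whenever $A\le B$;
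\item $\ell(\langle A,x\rangle)\ge\ell(A)-2$ for every subgroup $A$ and element $x$;
\item $\ell(1)\ge2$ for the trivial subgroup $1$, and $\ell(A)\ge1$ for cyclic $A$.
\end{enumerate}
We shall see in Section \ref{sec_main} that neither part of (C3) can be dropped. A count is \emph{supermodular} if
\[ \ell(A)+\ell(B)\le\ell(A\cap B)+\ell(\langle A,B\rangle) \]
for all $A,B$. This is the polymatroid condition used for matroids of gain graphs in \cite{Tan,IT}.

For connected $H$ write $\ell(H)=\ell(\pi(H))$ and $\delta(H)=\gamma(H)-\ell(H)$. A connected subgraph $H$ is \emph{overfull} if it contains a cycle and $\delta(H)<0$. A $\Sigma$-graph is \emph{sparse} if it has no overfull subgraph, and \emph{tight} if it is sparse and connected with $\delta=0$. A tree on three or more vertices has $\gamma\ge4$. Hence in a sparse graph the only connected subgraphs that can have $\delta<0$ are single vertices and single non loop edges.

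The constants $2$, $3$ and $4$ are supermodular counts. For further examples let $\rho:\pi_1(\Sigma)\to\Gamma$ be any homomorphism. For $l\in\{1,2\}$, the $(2,3,l)$ count has $\ell(A)=3$ if $\rho(A)$ is trivial and $\ell(A)=l$ otherwise. It is supermodular. The $(2,3,1,0)$ count takes the values $3$, $1$ and $0$ according as $\rho(A)$ is trivial, nontrivial cyclic, or not cyclic. It is supermodular provided that any two cyclic subgroups of $\Gamma$ with nontrivial intersection generate a cyclic group, as they do in free groups and orientable surface groups.

\begin{lem}\label{lem_image}
Let $K$ be a connected graph, and let $K\to G$ be a graph map that is injective on edges, with image $H$. Then $\delta(H)\le\delta(K)$.
\end{lem}

\begin{proof}
We obtain $H$ by repeatedly identifying two vertices. Each step lowers $\gamma$ by $2$ and adds one generator to the group. Apply (C2).
\end{proof}

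\begin{lem}\label{lem_basic}
Let $G$ be sparse.
\begin{enumerate}[(a)]
\item No loop is contractible, and no two loops at a vertex generate a cyclic group.
\item Every subgraph has $\gamma\ge0$, and $G$ has an orientation with out-degrees at most $2$. For any such orientation and any subgraph $H$, at most $\gamma(H)$ edges outside $H$ have their tail in $H$.
\item If $H$ is a tight subgraph and the subgraph $U$ shares at least three vertices with $H$, then $\gamma(U\cup H)\le\gamma(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (C3). Subgraphs have $\gamma\ge0$ because $\ell\ge0$. Hakimi's theorem \cite{Hak} states that this is equivalent to the existence of an orientation with out-degrees at most $2$. The rest of (b) follows from
\begin{equation}\label{eq_out}
\gamma(H)=\sum_{v\in V(H)}\bigl(2-\mathrm{outdeg}_H(v)\bigr).
\end{equation}
For (c) we need $\gamma(U\cap H)\ge\gamma(H)$. A component of $U\cap H$ with a cycle has $\gamma\ge\ell(H)=\gamma(H)$ by (C1). If there is no such component then $\gamma(U\cap H)\ge4$.
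\end{proof}

\begin{lem}\label{lem_submod}
Let $\ell$ be supermodular, let $H,K$ be connected subgraphs of a sparse graph, and let $J$ be a component of $H\cap K$. Then
\[ \delta(H\cup K)+\delta(J)\le\delta(H)+\delta(K). \]
\end{lem}

\begin{proof}
Glue copies of $H$ and $K$ along $J$ only, obtaining $M$. With a base point in $J$ we have $\pi(M)=\langle\pi(H),\pi(K)\rangle$ and $\pi(J)\le\pi(H)\cap\pi(K)$. So the inequality holds with $M$ in place of $H\cup K$. Now identify, in turn, the two copies of each other component $J'$ of $H\cap K$. This lowers $\gamma$ by $\gamma(J')$ and adds one generator, so it lowers $\ell$ by at most $\min\{2,\ell(M)\}$. If $J'$ is a tree then $\gamma(J')\ge2$, and otherwise $\gamma(J')\ge\ell(J')\ge\ell(M)$. Hence $\delta$ does not increase.
\end{proof}

\section{Contractions and irreducible graphs}
\label{sec_moves}

We use the three moves of \cite{CKPS}. Write the boundary walk of a face as $v_1,e_1,v_2,e_2,\dots$. A digon or triangle with $v_1\ne v_2$ and $e_1\ne e_2$ is contracted by collapsing $e_1$ and deleting $e_2$. A quadrilateral with $v_1\ne v_3$ and $e_1\ne e_3$ is contracted along the diagonal $v_1v_3$ by collapsing that diagonal and deleting $e_1$ and $e_3$. The inverse moves are called \emph{splits}.

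A contraction of a connected sparse graph is \emph{admissible} if the result is connected and sparse. Connectivity can fail only for a path with two edges. Admissible contractions preserve $\gamma(G)$ and $\pi(G)$, and so they preserve tightness. A connected sparse graph is \emph{irreducible} if it has no admissible contraction. For $(2,2)$-tight graphs this agrees with the definition in \cite{CKPS}.

From here to the end of Section \ref{sec_tri}, $G=(V,E)$ is irreducible with $|V|\ge5$, and it is oriented as in Lemma \ref{lem_basic}(b). Since $\Sigma$ is connected, if some faces cover both sides of each of their edges, then $G$ has no other edges.

\begin{lem}\label{lem_small}
There are no digons. A triangle has three distinct edges, at most one of which is a loop. Every vertex of a quadrilateral has degree at least $3$.
\end{lem}

\begin{proof}
A digon has distinct edges because $|V|\ge5$, and distinct vertices by Lemma \ref{lem_basic}(a). An overfull subgraph of its contraction would contain the new vertex, and restoring the digon would give an overfull subgraph of $G$. So the contraction would be admissible.

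A triangle with a repeated edge has boundary $ee^{-1}f$ or $eef$, and both contradict Lemma \ref{lem_basic}(a). A triangle with two loops has three loops at one vertex, giving $\gamma<0$.

Suppose that the vertex $v_1$ of a quadrilateral has degree $1$. Contracting $v_1v_3$ gives the subgraph $G-v_1-e_3$, which is sparse. So no vertex of a quadrilateral has degree $1$. If $v_1$ has degree $2$ then it carries no loop and $v_3\ne v_1$, since otherwise $|E|\le2$. Contracting $v_1v_3$ now gives the sparse graph $G-v_1$, up to isotopy.
\end{proof}

A \emph{blocker} for an edge $e$ of a triangle $T$ is a tight subgraph that contains a cycle, contains $e$, and contains no other edge of $T$. The next lemma adapts \cite[Lemmas 4.2 and 4.3]{CKPS}.

\begin{lem}\label{lem_triblock}
Let $T$ be a triangle. A tight subgraph containing two edges of $T$ contains all three, and each edge of $T$ has a blocker. Moreover $\ell(1)\le3$. If $\ell$ is supermodular then $\ell(1)=3$ and $\partial T$ is tight.
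\end{lem}

\begin{proof}
Adding the third edge of $T$ to a connected subgraph with the other two lowers $\gamma$ and keeps the group. This gives the first claim.

A loop is a blocker for itself, by (C3). If $e_1$ is not a loop, take an overfull subgraph $H'$ of $G/e_1-e_2$ and restore $e_1$. The resulting subgraph $H$ has $\delta(H)=\delta(H')+1$, so it is tight. It omits $e_2$, and therefore also $e_3$.

Lemma \ref{lem_image} gives $0\le\delta(\partial T)\le3-\ell(1)$. Finally suppose that $\ell$ is supermodular and $\ell(1)=2$. Then all connected subgraphs have $\delta\ge0$. By Lemma \ref{lem_submod} the union of blockers for $e_1$ and $e_2$ is tight. It omits $e_3$, a contradiction.
\end{proof}

\section{Quadrangulated parts of irreducibles}
\label{sec_quad}

In this section the count is arbitrary. Call the quadrilaterals of $G$ \emph{squares}, except that if all faces are quadrilaterals we leave one of them out. Let $f$ be the number of squares and let $X\subset\Sigma$ be the union of $G$ and the squares. Let
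\[ \beta=2|E|-4f\ge1 \]
be the total degree of the other faces. Then $4\chi(X)=2\gamma(G)-\beta$ and $\chi(X)\le1$, so $\gamma(G)\le2+\beta/2$. Let $S$ be the set of vertices that have out-degree less than $2$ or lie on a face that is not a square. By (\ref{eq_out}), $|S|\le\gamma(G)+\beta$. Also $|V|=f+\beta/2+\chi(X)$. Thus
\begin{equation}\label{eq_beta}
-\chi(X)\le\beta/4,\qquad 1\le|S|\le4\beta,\qquad |V|\le f+2\beta .
\end{equation}
We shall prove that $|V|=O(\beta)$.

\subsection{Discs}

A \emph{patch} is an open disc in $X$ that is a face of a connected subgraph of $G$ and whose boundary walk repeats no edge. The length of this walk is its \emph{perimeter}. Cutting along the walk gives a bipartite graph $D$ in a closed disc, with boundary cycle $\partial D$ and with squares as its inner faces. We also call $D$ a patch. The map $D\to G$ is injective, except that it may identify vertices of $\partial D$. Distances $d=d_D$ are measured in $D$.

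The \emph{traces} of a connected subgraph $H$ of $G$ are the components of its preimage in $D$. They all meet $\partial D$, unless $H$ lies in the interior of $D$. For a connected subgraph $Y$ of $D$ let $\partial Y$ be its outer boundary walk. Call $Y$ \emph{full} if its bounded faces are squares. If $D$ is simple then (\ref{eq_euler}) gives
\begin{equation}\label{eq_plane}
\gamma(Y)\ge2+\tfrac12|\partial Y|,\qquad\text{with equality if $Y$ is full.}
\end{equation}
In particular $\gamma(Y)\ge4$ if $Y$ has a cycle. The same terms and facts apply after a contraction inside $D$.

\begin{lem}\label{lem_replace}
Let $D$ be a simple patch, and let $D'$ arise by contracting a square along a diagonal with at least one interior end. If $D'$ is simple, then $d_{D'}(p,q)<d_D(p,q)$ for some boundary vertices $p,q$.
\end{lem}

\begin{proof}
Suppose not. The contraction of $G$ has an overfull subgraph $H'$. As $\gamma(H')\le3$, it does not lie in the interior of $D'$. So each trace $Y'_j$ of $H'$ contains a nonempty set $Z_j$ of boundary vertices, and the walk $\partial Y'_j$ visits all of them. Replace the sections between consecutive visits by shortest paths in $D$. We get a closed walk in $D$ of length at most $|\partial Y_j'|$. Fill in its bounded faces to get a full subgraph $Y_j\supseteq Z_j$. A closed walk traverses each of its bridges at least twice, so $|\partial Y_j|\le|\partial Y'_j|$. By (\ref{eq_plane}), $\gamma(Y_j)\le\gamma(Y'_j)$.

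Form an abstract graph $K$ from $H'$ by replacing the $Y'_j$ with disjoint copies of the $Y_j$, attached only at the sets $Z_j$. Then $K$ is connected, $\pi(K)=\pi(H')$, and
\begin{equation}\label{eq_K}
\gamma(H')=\gamma(K)+\sum_j\bigl(\gamma(Y'_j)-\gamma(Y_j)\bigr).
\end{equation}
While two of the $Y_j$ meet in $D$, replace them by their union. By (\ref{eq_plane}) this lowers $\gamma$ by at least $2$. It adds at most one generator, because $D$ is a disc. The final graph maps to $G$ injectively on edges. By (C2) and Lemma \ref{lem_image}, its image $H$ has $\delta(H)\le\delta(H')<0$.

So $H$ is a vertex or a non loop edge. Since $\gamma(H)\ge2$ and $\gamma(K)\le3$, no unions or identifications were made, and $K=H$. In particular $\gamma(Y_j)\le\gamma(K)$ for all $j$. If some $Y'_j$ has a cycle then (\ref{eq_K}) gives $\gamma(H')\ge4$. Otherwise $H'$ is homotopy equivalent to the tree $K$. Both are impossible.
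\end{proof}

For the $(2,2)$ count the next lemma is close to \cite[Lemma 6.4]{CKPS}.

\begin{lem}\label{lem_four}
A patch of perimeter at most $4$ is a single square. Hence every patch is simple, and each of its $4$-cycles bounds a square.
\end{lem}

\begin{proof}
Take a patch $D$ with as few squares as possible that has perimeter $2$, or has perimeter $4$ and more than one square. It has no $2$-cycle other than possibly $\partial D$. Its interior vertices have degree at least $3$, by Lemma \ref{lem_small}. A square with a repeated vertex in $D$ would thus contain two $2$-cycles, so all squares are bounded by $4$-cycles.

If the perimeter is $2$, remove the square on one boundary edge. By minimality a single square remains, and the interior vertices of $D$ have degree $2$. So the perimeter is $4$ and $D$ is simple.

Now $\sum_v(4-\deg_Dv)=2\gamma(D)=8$, and the boundary vertices contribute at most $7$. So some interior vertex $v$ has exactly three neighbours $u_1,u_2,u_3$. Let $w_i$ be opposite to $v$ in the square at $v$ that omits $u_i$. We have $w_1\ne w_2$, since otherwise $u_3$ is interior of degree $2$. As $D$ contains no $K_{3,3}$, some $w_i$ is not adjacent to $u_i$. Contracting $vw_i$ gives the simple graph $D-v+w_iu_i$. This graph is bipartite, so distances between vertices of the boundary $4$-cycle are unchanged. This contradicts Lemma \ref{lem_replace}.
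\end{proof}

\begin{lem}\label{lem_geodesic}
Let $v_1v_3$ be a diagonal of a square in a patch $D$, with at least one interior end. Its contraction $D'$ is simple, and $v_1v_2v_3$ lies on a shortest path between two boundary vertices.
\end{lem}

\begin{proof}
A common neighbour of $v_1$ and $v_3$ other than $v_2,v_4$ would give a $4$-cycle that properly encloses the square. So $D'$ is simple. Take $p,q$ from Lemma \ref{lem_replace}. A shortest path between them in $D'$ lifts to a path through $v_1v_2v_3$ that is longer by $2$. By parity the lift is a shortest path in $D$.
\end{proof}

\begin{lem}\label{lem_area}
A patch of perimeter $L$ has at most $L^6$ squares.
\end{lem}

\begin{proof}
By Lemma \ref{lem_four}, a pair of vertices is a diagonal of at most one square. So at most $L^2$ squares have a diagonal with both ends on $\partial D$. For any other square choose shortest paths between boundary vertices, from $p$ to $q$ through $v_1v_2v_3$ and from $p'$ to $q'$ through $v_2v_3v_4$. Label the square by $(p,q,p',q',s,s')$, where $s=d(p,v_2)=d(p,v_4)$ and $s'=d(p',v_1)=d(p',v_3)$. There are at most $L^6/4$ labels, so it suffices to show that they are distinct.

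Reroute the two paths along the diagonals of the square, obtaining arcs $\alpha$ and $\alpha'$. Put
\[ \phi(y)=|d(p,y)-s|-|d(p',y)-s'|. \]
A vertex $y$ on $\alpha$ is at distance $|d(p,y)-s|-1$ from $\{v_1,v_3\}$, so $\phi(y)>0$. Likewise $\phi<0$ at the vertices on $\alpha'$. Hence the arcs meet only where the diagonals cross, and $p,q$ separate $p',q'$ on $\partial D$. A second square with the same label would give an arc from $p'$ to $q'$ that is disjoint from $\alpha$, which is impossible.
\end{proof}

\subsection{Annuli}

A cycle in an annulus is \emph{winding} if it is not contractible in that annulus. Put $\tau(0)=1$ and $\tau(L)=(4L+2)\tau(L-1)$.

\begin{lem}\label{lem_annulus}
No annulus in $X$ contains $\tau(L)$ disjoint winding cycles of length at most $L$.
\end{lem}

\begin{proof}
Take a counterexample with $L$ least, so $L\ge1$. Divide the cycles into $\tau(L-1)$ consecutive groups of $4L+2$. By minimality there is a group $c_1,\dots,c_{4L+2}$ such that the annulus $M$ between $c_1$ and $c_{4L+2}$ has no winding cycle shorter than $L$. A closed walk in $M$ with winding number $w$ has length at least $L|w|$, and its length is congruent to $Lw$ modulo $2$. By Lemma \ref{lem_four}, every $2$-cycle in $M$ is winding.

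We first find a square $Q$ between $c_{2L+1}$ and $c_{2L+2}$ with a contraction $M'$ such that
\begin{itemize}
\item[($*$)] $M'$ has no winding cycle shorter than $L$, no contractible $2$-cycle, and no vertex with two loops.
\end{itemize}

\emph{Case $L\ge2$.} There are no loops. Take any $Q$. Suppose that both $e_1e_2$ and $e_2e_3$ extend to closed walks of length $L$ and winding number $\pm1$. Direct these walks so that both have winding number $1$. After rerouting the second around the other side of $Q$ if necessary, they traverse some edge in opposite directions. Splicing them gives a closed walk of winding number $2$ and length $2L-2$, which is impossible. So we may assume that $e_1e_2$ has no such extension. Then $v_1\ne v_3$, since otherwise $e_1e_2$ is a winding $2$-cycle and $L=2$. Contract $v_1v_3$.

A winding cycle of $M'$ lifts to a closed walk of the same length, or to one that is longer by $2$ and contains $e_1e_2$. By parity the latter has length at least $L+2$. So $M'$ has no winding cycle shorter than $L$, and no loops. A contractible $2$-cycle in $M'$ would come from edges $v_1y$ and $yv_3$ other than $e_1,e_3$. If one of these is $e_4$ or $e_2$, then $M$ has a contractible $2$-cycle. If not, they and two edges of $Q$ bound a patch of perimeter $4$ that properly contains $Q$. Both contradict Lemma \ref{lem_four}.

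\emph{Case $L=1$.} There are no $2$-cycles, by parity, and no vertex has two loops, by Lemma \ref{lem_basic}(a). Take $Q$ with $e_1=c_3$, a loop at $x=v_1=v_2$. Then $v_3,v_4\ne x$. If $v_3\ne v_4$ they cannot both carry loops, since one loop would separate $x$ from the other vertex. So by symmetry we may assume that $v_3$ carries no loop other than possibly $e_3$. Contract $v_1v_3$. The only loop at the new vertex is $e_2$. A $2$-cycle in $M'$ would come from a $3$-cycle $xv_3y$ with $y$ not on $Q$. This $3$-cycle is winding, and between it and $e_1$ lies a patch of perimeter $4$ that properly contains $Q$. This is impossible, so ($*$) holds.

\smallskip
Regard $M$ and $M'$ as graphs; both have $\gamma=L$. Cap the annulus with two discs. For a connected subgraph $Y$ of $M'$, the faces that contain no cap have degree at least $4$, by ($*$). So (\ref{eq_euler}) gives $\gamma(Y)\ge L$ if $Y$ has a winding cycle. Otherwise it gives $\gamma(Y)\ge2+\frac12|\partial Y|$, where $\partial Y$ bounds the face with the caps.

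Let $H'$ be an overfull subgraph of the contraction of $G$. It contains the new vertex. Let $Y_0,\dots,Y_k$ be the components of $H'\cap M'$, with the new vertex in $Y_0$. Suppose that $Y_0$ has no winding cycle. Then it meets the boundary of $M'$, since otherwise $H'=Y_0$ has $\gamma\ge4$. So $\partial Y_0$ meets $2L$ disjoint cycles $c_i$, and $\gamma(Y_0)\ge L+2$.

Put $H^+=H'\cup M'$, so that
\[ \gamma(H^+)=\gamma(H')+L-\sum_{j=0}^k\gamma(Y_j). \]
Its group arises from $\pi(H')$ by adding $k$ generators if $Y_0$ has a winding cycle, and $k+1$ otherwise. If $\gamma(Y_j)\ge2$ for all $j\ge1$, then (C2) gives $\delta(H^+)\le\delta(H')<0$. If not, then $L=1$, $k\ge1$ and $H'$ contains a winding cycle, which is homotopic to a loop of $G$. In this case $\gamma(H^+)<\gamma(H')<\ell(H')\le1$. Either way $H^+$ is overfull. Replacing $M'$ by $M$ gives an overfull subgraph of $G$, a contradiction.
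\end{proof}

\subsection{A height function}

In this subsection $D$ is a patch of perimeter $L$ with no vertex of $S$ in its interior. It inherits the orientation of $G$. Put $w(y)=2-\mathrm{outdeg}_D(y)$. Then $0\le w\le2$, $w$ vanishes at interior vertices, and $\sum_yw(y)=\gamma(D)=2+L/2$.

Let $Y$ be a connected subgraph of $D$ that meets $\partial D$. An \emph{exit} of $Y$ is an edge of $D$ outside $Y$ with its tail in $Y$. A \emph{bay} of $Y$ is a component of the complement of $Y$ in the closed disc that meets $\partial D$. A bay meets $\partial D$ in one open arc, running anticlockwise from a vertex $p$ to a vertex $q$. Its frontier is a walk in $Y$ from $p$ to $q$, which we call its \emph{shore}. The following function is analogous to Thurston's height function for tilings \cite{Thu}.

\begin{lem}\label{lem_height}
There is a function $h:V(D)\to\mathbb Z$, changing by at most $1$ along each edge, with the following property. If $Y$ has at most five exits, and $u$ precedes $v$ on the shore of a bay of $Y$, then
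\begin{equation}\label{eq_shore}
h(v)-h(u)\ge d(u,v)-18.
\end{equation}
\end{lem}

\begin{proof}
For an anticlockwise boundary arc from $p$ to $q$ with $k\ge1$ edges, put $\omega(p,q)=k-2\sum w(y)$, summing over the inner vertices of the arc. Let a bay $R$ have this arc and shore $P$. Suppose that it contains $n_0$ vertices, $n_1$ edges and $n_2$ squares, and that $o$ of these edges are exits. Then
\[ n_0-n_1+n_2=0,\qquad 4n_2=2n_1-k+|P|,\qquad n_1=2n_0-\sum_{y\in R}w(y)+o. \]
Hence
\begin{equation}\label{eq_bay}
|P|=\omega(p,q)+2o.
\end{equation}
A shortest path from $p$ to $q\ne p$ cuts the arc from $p$ to $q$ into edges of the path and arcs of its bays. These edges and the shores of these bays are edge-disjoint subpaths of it. So (\ref{eq_bay}) and $w\ge0$ give $d(p,q)\ge\omega(p,q)$.

List the boundary vertices anticlockwise as $y_1,\dots,y_L$ and put $\eta(y_i)=i-2\sum_{j\le i}w(y_j)$. Since $L-2\sum_yw(y)=-4$, the numbers $\omega(p,q)$ and $\eta(q)-\eta(p)$ differ by at most $4$. Define
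\[ h(x)=\min_{p\in V(\partial D)}\bigl(\eta(p)+d(p,x)\bigr). \]
This changes by at most $1$ along each edge, and $\eta-4\le h\le\eta$ on $\partial D$. If $o\le5$ then (\ref{eq_bay}) gives $|P|\le h(q)-h(p)+18$. The inequality passes to subwalks of $P$, which proves (\ref{eq_shore}).
\end{proof}

The two cases of the next lemma correspond to the two types of blocker in \cite[Lemma 4.4]{CKPS}.

\begin{lem}\label{lem_types}
Let $Q$ be a square of $D$ with four interior vertices, and let $v_1v_3$ be either diagonal. One of the following holds.
\begin{enumerate}
\item Some tight subgraph $H$ of $G$ contains exactly two edges of $Q$, which form a path from $v_1$ to $v_3$. The trace $Y_H$ containing this path is full and meets $\partial D$.
\item Some connected subgraph of $D$ with at most five exits has two different bays whose shores contain $v_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Contract $v_1v_3$ to a vertex $z$. The resulting patch $D'$ is simple; let $a$ and $a'$ be its edges $zv_2$ and $zv_4$. Choose an overfull subgraph $H'$ of the contraction of $G$ with least $\gamma$, and then with most edges. It contains $z$. Let $Y'$ be its trace at $z$. By (\ref{eq_plane}) and the choice of $H'$, this trace meets the boundary and is full. Let $H_0\subseteq G$ arise from $H'-a-a'$ by splitting $z$ into $v_1$ and $v_3$.

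If $a,a'\in H'$ then $H_0\cup\partial Q$ is overfull, which is impossible. If just one of them, say $a$, is in $H'$, then $H=H_0+e_1+e_2$ has $\delta(H)=\delta(H')+1$. So $H$ is tight, and (1) holds.

Otherwise $a$ and $a'$ lie in bays of $Y'$. Suppose that they lie in the same bay. Then a simple closed curve in the open disc leaves $z$ along $a$, returns along $a'$, and meets $Y'$ only at $z$. Let $W$ be the part of $Y'$ on or inside it. If $W=\{z\}$, then all edges of $H'$ at $z$ come from the same vertex of $G$, and $H'$ is an overfull subgraph of $G$. If $W\ne\{z\}$, deleting $W-z$ from $H'$ keeps the group and lowers $\gamma$ by $\gamma(W)-2>0$. The remainder has a cycle: this is clear if $W$ is a tree, and otherwise the remainder has $\gamma\le1$. This contradicts the choice of $H'$.

So the bays are different. Also $v_2\notin Y'$, since otherwise we could add $a$ to $H'$. Split $z$ in $Y'$ and add $v_2,e_1,e_2$. The resulting subgraph $Y$ of $D$ has two bays with $v_2$ on their shores. By Lemma \ref{lem_basic}(b), the exits of $Y$ together with $e_1$ and $e_2$ number at most $\gamma(H_0)+2=\gamma(H')+4\le7$. So (2) holds.
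\end{proof}

For a vertex $x$, call a boundary vertex $q$ \emph{high} if $h(q)-h(x)\ge d(x,q)-228$, and \emph{low} if $h(x)-h(q)\ge d(x,q)-228$. Call $x$ a \emph{saddle} if some four boundary vertices, in cyclic order, are alternately high and low for $x$.

\begin{lem}\label{lem_saddle}
Every vertex $x$ at distance at least $230$ from $\partial D$ is a saddle.
\end{lem}

\begin{proof}
Normalise so that $h(x)=0$. Then high vertices have $h\ge2$ and low vertices have $h\le-2$. Call a vertex \emph{near} if it is within distance $105$ of $x$. A \emph{near bay} is a bay, of a subgraph with at most five exits, whose shore has a near vertex. By (\ref{eq_shore}), the boundary vertices on such a shore are low before the near vertex and high after it. Near bays exist by Lemma \ref{lem_types}.

Suppose that $x$ is not a saddle. Then there are points $\sigma,\sigma'$ inside boundary edges such that the anticlockwise arc from $\sigma$ to $\sigma'$ contains all high vertices and no low ones. Hence \emph{every near bay contains $\sigma$ and not $\sigma'$}.

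It follows that, for a square $Q$ with near vertices, both diagonals fall under case (1) of Lemma \ref{lem_types}. Choose a subgraph $H$ as in that case for each diagonal, and call these two subgraphs the \emph{blockers} of $Q$. Every trace of a blocker $H$ has at most $\gamma(H)\le4$ exits. So $Y_H$ has exactly one near bay $R_H$, and this bay contains $Q$. As $Y_H$ is full and the near vertices span a connected graph, every near vertex lies in $Y_H$ or in $R_H$. No other trace of $H$ has a near vertex. Indeed, such a trace would lie in $R_H$, and its bay containing $Y_H$ would be a near bay containing $\sigma'$.

We choose squares $Q_1,\dots,Q_5$, where $Q_j$ has a vertex $x_j$ with $h(x_j)=0$ and $d(x,x_j)\le21(j-1)$. Start with any square at $x_1=x$. Given $Q_1,\dots,Q_j$, let $W_j$ be the union of their boundaries and of the shores of the bays $R_H$ of their blockers. The construction will keep $W_j$ connected. Each shore belonging to $Q_i$ passes within distance $1$ of $x_i$. So by (\ref{eq_shore}) every vertex of $W_j$ with $|h|\le1$ is within distance $21$ of some $x_i$, and within $21j$ of $x$. All boundary vertices in $W_j$ are high or low, and both kinds occur. Hence $\sigma$ and $\sigma'$ lie in bays of $W_j$ whose shores have one high end and one low end. For $j<5$, choose $x_{j+1}$ with $h(x_{j+1})=0$ on the shore of the bay containing $\sigma$, and let $Q_{j+1}$ be a square at $x_{j+1}$ in this bay.

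Let $U_j\subseteq G$ be the union of the boundaries and the blockers of $Q_1,\dots,Q_j$. We make two observations.

First, some edge of $Q_{j+1}$ is not in $U_j$. The square $Q_{j+1}$ lies in $R_H$ for every earlier blocker $H$, so any of its edges in $H$ is on the shore of $R_H$. Thus all its edges in $U_j$ are in $W_j$. Since $Q_{j+1}$ lies in a bay of $W_j$, not all four are.

Second, the ten blockers have three common vertices. The shore of the bay of $W_5$ containing $\sigma'$ has vertices with $h=-1,0,1$, and these are near. That bay and its shore are disjoint from every $R_H$. So the three vertices lie in every $Y_H$. By Lemma \ref{lem_basic}(c), adding one of the blockers to a subgraph that contains another does not increase $\gamma$.

Label any $Q_j$ so that its blockers $H$ and $K$ contain $e_1,e_2$ and $e_2,e_3$ respectively. For $Q_1$, the edge $e_4$ is outside $H\cup K$ and has both ends in it, so $\gamma(U_1)\le\gamma(H)-1\le3$. For $Q_{j+1}$ we can pass from $U_j$ to $U_{j+1}$ by adding $H$, $K$ and at least one new edge whose ends are already present, as follows.
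\begin{itemize}
\item If $e_4\notin U_j$, add $H$, $K$ and then $e_4$.
\item If $e_4\in U_j$ and $e_3\notin U_j$, add $H$, $e_3$ and then $K$. The case $e_4\in U_j$, $e_1\notin U_j$ is symmetric.
\item If only $e_2$ is missing from $U_j$, add it first.
\end{itemize}
So $\gamma(U_{j+1})<\gamma(U_j)$. Hence $\gamma(U_5)<0$, a contradiction.
\end{proof}

We now count saddles against the boundary, in the spirit of the trifurcation argument of Burton and Keane \cite{BK}.

\begin{lem}\label{lem_dominate}
There is a set of at most $2L$ vertices of $D$ such that every vertex of $D$ is within distance $456$ of it.
\end{lem}

\begin{proof}
Take a maximal family $x_1,\dots,x_k$ of vertices at distance at least $230$ from $\partial D$ and more than $456$ from each other. Together with $V(\partial D)$ it is the required set, provided that $k\le L$. Order it so that $h(x_1)\ge\dots\ge h(x_k)$. By Lemma \ref{lem_saddle} each $x_i$ has a pair of high vertices that separates a pair of low vertices. Join $x_i$ to the high pair by shortest paths, with union $P_i^+$, and to the low pair likewise, with union $P_i^-$. Then
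\[ \pm\bigl(h(y)-h(x_i)\bigr)\ge d(x_i,y)-228\qquad\text{for }y\in P_i^\pm. \]
If $i<j$, a common vertex of $P_i^+$ and $P_j^-$ would give $d(x_i,x_j)\le456$. So the high pair of $x_i$ is disjoint from the low pair of $x_j$ and does not separate it.

In $\mathbb F_2^{V(\partial D)}$ let $\xi_i$ be the indicator of an open arc between the high pair of $x_i$, and let $\zeta_i$ be the indicator of its low pair. Then $\xi_i\cdot\zeta_i=1$, and $\xi_i\cdot\zeta_j=0$ for $i<j$. So the $\xi_i$ are linearly independent, and $k\le L$.
\end{proof}

\subsection{Counting vertices}

For an integer $r\ge1$, an \emph{$r$-net} is a set $Z$ with $S\subseteq Z\subseteq V$ such that every vertex of $G$ is within distance $r$ of $Z$. The next lemma is a version of the region decompositions used for planar dominating sets \cite{AFN}.

\begin{lem}\label{lem_cover}
Let $Z$ be an $r$-net and put $n=r(|Z|+\beta)$. All but at most $24n$ squares lie in a family of disjoint patches, with no vertex of $Z$ in their interiors, such that each perimeter is at most $36r$ and the total perimeter is at most $72n$.
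\end{lem}

\begin{proof}
Take a spanning forest of shortest paths to $Z$, with one tree rooted at each vertex of $Z$. Call the other edges \emph{links}. Every edge on a face that is not a square has both ends in $S$, so it is a link.

Start with the squares as \emph{regions}. The \emph{sides} of a region are the occurrences of links in its boundary walk. While a region with at most two sides shares a link with a different region, delete that link and merge the two. Regions remain discs with at most four sides. The number of links minus the number of regions remains $|Z|-\chi(X)$.

The complement of the forest in $\Sigma$ is connected. So when the process stops, every region with at most two sides shares a link with a face that is not a square. There are at most $\beta$ such regions. If there are $m$ regions in all, counting sides gives
\[ 3m-2\beta\le2\bigl(m+|Z|-\chi(X)\bigr)-\beta. \]
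By (\ref{eq_beta}), $m\le2(|Z|+\beta)$. Now repeatedly delete vertices of degree one that are not in $Z$. Between consecutive sides, the boundary walk of a region then runs towards a root and away from it, for at most $2r$ steps. So each boundary walk has length at most $8r+4\le12r$.

Finally, from a region with boundary length $L$ remove the closures of the at most $L$ squares that have an edge on its boundary. What remains is a union of discs of total boundary length at most $3L$. Each of their boundary edges has a removed square on its other side, so they are patches.
\end{proof}

\begin{thm}\label{thm_squares}
For every count, $|V|=O(\beta)$.
\end{thm}

\begin{proof}
We first show that, for an absolute constant $C_1$ and every $r$-net $Z$,
\begin{equation}\label{eq_net}
|V|\le C_1r(|Z|+\beta).
\end{equation}
Apply Lemma \ref{lem_cover}. Let $Z'$ consist of $Z$, the vertices of the omitted squares, and the sets that Lemma \ref{lem_dominate} gives for the patches. Then $Z'$ is a $456$-net and $|Z'|+\beta\le241\,r(|Z|+\beta)$. Apply Lemma \ref{lem_cover} again, to $Z'$. The new patches have bounded perimeter, so Lemma \ref{lem_area} gives $f=O(|Z'|+\beta)$. With (\ref{eq_beta}) this proves (\ref{eq_net}).

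It remains to find a small net, which we do by the usual packing argument of systolic geometry. Fix $r\ge2$. Let $Z_0$ be a maximal set of vertices at distance more than $2r$ from $S$ and from each other. Then $S\cup Z_0$ is a $2r$-net. The balls of radius $r$ about the vertices of $Z_0$, taken as induced subgraphs, are disjoint, and all their vertices are surrounded by squares. Let $N$ be a regular neighbourhood of $X$. Each component of $N\setminus X$ contains a boundary circle of $N$, so a disc or annulus in $N$ bounded by cycles of $G$ lies in $X$.

If a ball has a cycle that is not contractible in $N$, then a breadth first search tree provides one of length at most $2r+1$. By Lemmas \ref{lem_curves} and \ref{lem_annulus} and by (\ref{eq_beta}), there are $O(\tau(2r+1)\beta)$ such balls.

Any other ball, with centre $x$, lies in a disc in $N$. For $1\le t<r$, take the union of the closed squares with a vertex at distance less than $t$ from $x$. It is the closure of a connected open set, so filling its holes gives a closed disc. The boundary is a cycle whose vertices are at distance $t$ or $t+1$ from $x$. The disc has at least $t$ interior vertices, and so at least $t$ squares by Euler's formula. By Lemma \ref{lem_area} the cycle has length at least $t^{1/6}$. Hence the ball has at least $\nu(r)=\frac12\sum_{t<r}t^{1/6}$ vertices.

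Now (\ref{eq_net}) gives
\[ |V|\le2C_1r\Bigl(\frac{|V|}{\nu(r)}+O\bigl(\tau(2r+1)\beta\bigr)\Bigr). \]
Since $\nu(r)/r\to\infty$, there is an absolute constant $r$ with $\nu(r)\ge4C_1r$. The theorem follows.
\end{proof}

\section{Triangles in irreducibles}
\label{sec_tri}

In this section $\ell$ is supermodular and $f_3>0$. By Lemma \ref{lem_triblock}, $\ell(1)=3$, so every connected subgraph with an edge has $\delta\ge0$. Lemma \ref{lem_submod} then shows that if two tight subgraphs share an edge, their union is tight, and so is the component of their intersection that contains the edge.

In particular the union of all blockers for an edge of a triangle $T$ is a blocker. We call it a \emph{branch} of $T$. The three branches of $T$ are edge-disjoint, since otherwise the union of two of them would be tight and contain exactly two edges of $T$.

\begin{lem}\label{lem_branch}
Let $B$ be a branch of $T$.
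\begin{enumerate}[(a)]
\item A tight subgraph that shares an edge with $B$ and does not contain $\partial T$ is contained in $B$.
\item If $B$ contains the boundary of a triangle $T'$, then at most one branch of $T'$ contains $\partial T$, and the others are properly contained in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be as in (a). If the tight graph $K\cup B$ contains a second edge of $T$, it contains all three. Then two of them lie in $K$, and so $\partial T\subseteq K$. Hence $K\cup B$ is a blocker, which proves (a). Part (b) follows, because the branches of $T'$ are edge-disjoint and each shares an edge with $B$.
\end{proof}

\begin{lem}\label{lem_leaves}
There are $f_3$ pairwise edge-disjoint branches, none of which contains the boundary of a triangle.
\end{lem}

\begin{proof}
For each triangle call one branch with the most edges \emph{large} and the other two \emph{small}. Suppose that a small branch $B$ of $T$ contains $\partial T'$. We claim that it properly contains both small branches of $T'$. If not, then by Lemma \ref{lem_branch}(b) a small branch $B'$ of $T'$ contains $\partial T$, and the large branch of $T'$ is properly contained in $B$. So $B'$ has fewer edges than $B$. By symmetry $B$ has fewer edges than $B'$, a contradiction.

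Next let small branches $B$ of $T$ and $B'$ of $T'\ne T$ share an edge. If $\partial T\not\subseteq B'$ then $B'\subseteq B$ by Lemma \ref{lem_branch}(a). The tight graph $\partial T'$ then shares an edge with $B$, and it differs from $\partial T$ because $|V|\ge5$. So $\partial T'\subseteq B$. Thus in all cases one of $B,B'$ properly contains both small branches of the other triangle.

The edge sets of the $2f_3$ small branches therefore form a laminar family, in which each non minimal member has at least two maximal proper submembers. So at least $f_3$ members are minimal. They are edge-disjoint, and by the first paragraph they contain no boundary of a triangle.
\end{proof}

The next lemma is a variant of the fact that plane Laman graphs have contractible triangles \cite{FJW}.

\begin{lem}\label{lem_three}
Let a $3$-cycle bound an open disc $F$ that is not a face. Then the part $P$ of $G$ in $\overline F$ has $\gamma(P)\ge4$.
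\end{lem}

\begin{proof}
Take a minimal counterexample. Then $P$ is a simple tight plane graph. A $3$-cycle in $P$ divides it into two subgraphs whose values of $\gamma$ add up to $6$, so both are $3$. By minimality every $3$-cycle in $P$ other than $\partial F$ bounds a triangle in $F$. By (\ref{eq_euler}), a tight subgraph of $P$ with two or more edges has at least two faces of degree $3$ when viewed in the sphere. So unless it equals $\partial F$, it contains the boundary of a triangle in $F$.

In particular $F$ contains a triangle. By Lemma \ref{lem_branch}(a), any of its branches that has an edge of $\partial F$ contains $\partial F$, so at most one does. Among the branches of triangles in $F$ that have no edge of $\partial F$, choose a smallest one $B$, and let $e$ be the edge that it blocks. Then $e$ has an end in $F$. A tight graph with a cycle has no vertex of degree one, so $B$ has a second edge at this end. The component of $B\cap P$ containing $e$ is tight, and hence contains the boundary of a triangle in $F$. Lemma \ref{lem_branch}(b) now gives a smaller choice of $B$, a contradiction.
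\end{proof}

\begin{thm}\label{thm_triangles}
If $\ell$ is supermodular then $f_3=O(\kappa)$, where $\kappa=g+b+\gamma(G)+1$.
\end{thm}

\begin{proof}
Take the branches from Lemma \ref{lem_leaves}. Draw an arrow from $B$ to $B'\ne B$ if an edge of $B'$ has its tail in $B$. At most $\gamma(B)\le3$ arrows leave $B$, so some family $\mathcal B_0$ of at least $f_3/7$ branches spans no arrow. A vertex common to two members of $\mathcal B_0$ has out-degree zero in both. By (\ref{eq_out}), each member has at most one such vertex.

For $\mathcal B\subseteq\mathcal B_0$, call a vertex a \emph{hub} if it lies in two members of $\mathcal B$. We prove that if there are $r$ hubs then
\begin{equation}\label{eq_hubs}
|\mathcal B|=O(\kappa+r).
\end{equation}
This suffices. Applied to one member from each component of $\bigcup\mathcal B_0$, it shows that there are $O(\kappa)$ components. Each has at most one hub, so a second application gives $|\mathcal B_0|=O(\kappa)$.

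Puncture $\Sigma$ once more, inside a face of $G$. Suppose that all cycles of some member of $\mathcal B$ are still contractible. Then that member is a simple plane graph with $\gamma=3$, so it has a $3$-cycle. The disc bounded by this cycle is not a face, by Lemma \ref{lem_leaves}. Choose one such cycle in each such member. Any two share at most one vertex, so their discs are nested or disjoint. By Lemma \ref{lem_three}, emptying one of the minimal discs lowers $\gamma$, so there are at most $\gamma(G)$ minimal discs. Puncture each of them too. Now every member of $\mathcal B$ has a non contractible cycle; choose one in each.

Remove small open discs around all punctures and hubs. This gives a compact surface $N$ with $2-\chi(N)\le\kappa+r$, in which the chosen cycles become disjoint curves as in Lemma \ref{lem_curves}. They fall into $O(\kappa+r)$ classes.

Consider a class $c_1,\dots,c_s$ with $s>10$, where $c_i$ lies in the branch $B_i$ of the triangle $T_i$. Either no $c_i$ contains a hub, or all contain the same hub. In both cases the closed region of $\Sigma$ between $c_1$ and $c_s$ has the same cyclic group as each $c_i$. Let $l\in\{1,2,3\}$ be the value of $\ell$ on this group.

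For $1<i<s$, remove from $B_i$ its hub, if any, and let $K_i$ be the closure of the component that meets $c_i$. Then $K_i$ lies between $c_{i-1}$ and $c_{i+1}$. The hub has out-degree zero in $B_i$, so (\ref{eq_out}) gives $\gamma(K_i)\le\gamma(B_i)=\ell(B_i)\le\ell(K_i)$. Thus $K_i$ is tight and $\gamma(K_i)=l$.

For $2\le i\le s-2$, let $G_i$ be the union of $K_i$, $K_{i+1}$ and the part of $G$ between $c_i$ and $c_{i+1}$. As $G$ is connected, each component of $G_i$ contains $K_i$ or $K_{i+1}$. So $\gamma(G_i)\ge l$, with equality only if $G_i$ is tight. We have $G_{i-1}\cap G_i=K_i$, so one of $G_{i-1},G_i$ does not contain $\partial T_i$. It is not contained in $B_i$, so by Lemma \ref{lem_branch}(a) it is not tight. Hence $G^*=G_2\cup\dots\cup G_{s-2}$ satisfies
\[ \gamma(G^*)=l+\sum_{i=2}^{s-2}\bigl(\gamma(G_i)-l\bigr)\ge l+\frac{s-4}{2}. \]
Delete from $G$ all of $G^*$ except $K_2\cup K_{s-1}$. This leaves a subgraph, and lowers $\gamma$ by at least $\gamma(G^*)-2l\ge(s-10)/2$.

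The deletions for different classes take place in disjoint regions, and the graph left after all of them has $\gamma\ge0$. So the sum of $s-10$ over the classes with $s>10$ is at most $2\gamma(G)$. This proves (\ref{eq_hubs}).
\end{proof}

\section{The size of an irreducible graph}
\label{sec_main}

We can now prove the main theorem.

\begin{thm}\label{thm_main}
There is an absolute constant $C$ with the following property. Let $\Sigma$ have Euler genus $g$ and $b$ punctures, let $\ell$ be a count on $\Sigma$, and let $G$ be an irreducible sparse $\Sigma$-graph. Then
\[ |V(G)|\le C\bigl(g+b+\gamma(G)+f_3+1\bigr). \]
If $\ell$ is supermodular, or if $\ell(1)=4$, then
\[ |V(G)|\le C\bigl(g+b+\gamma(G)+1\bigr). \]
\end{thm}

\begin{proof}
We may assume that $|V(G)|\ge5$. By Lemmas \ref{lem_basic}(a) and \ref{lem_small}, no face is a disc of degree less than $3$. In (\ref{eq_euler}) a triangle contributes $-1$, a quadrilateral contributes $0$, and any other face $F$ contributes at least $|F|/5$. Hence
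\[ \beta\le4+3f_3+5\bigl(2\gamma(G)-4\chi(\Sigma)+f_3\bigr)\le8f_3+10\gamma(G)+20(g+b). \]
Theorem \ref{thm_squares} gives the first bound. The second follows from Theorem \ref{thm_triangles} if $\ell$ is supermodular, and from Lemma \ref{lem_triblock} if $\ell(1)=4$.
\end{proof}

\begin{cor}\label{cor_finite}
Let $\ell$ be a count on $\Sigma$ that is supermodular or has $\ell(1)=4$. Up to isomorphism there are finitely many irreducible tight $\Sigma$-graphs, and each has $O(g+b+1)$ vertices. Every tight $\Sigma$-graph is obtained from an irreducible one by digon, triangle and quadrilateral splits, with all intermediate graphs tight.
\end{cor}

\begin{proof}
A tight graph has $0\le\gamma\le4$, and $\Sigma$ carries finitely many isomorphism classes of graphs with a given number of vertices and edges. For the last statement, make admissible contractions for as long as possible.
\end{proof}

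\subsection{Sharpness}

If $G$ is connected and $\pi(G)=\pi_1(\Sigma)$, then $|E|-|V|+1\ge g+b-1$, and so
\[ |V(G)|\ge g+b+\gamma(G)-2. \]
Thus the second bound of Theorem \ref{thm_main} gives the correct order for every irreducible that carries the whole fundamental group. Such irreducibles exist with $\gamma=4$ for every count. Join two points by two or more internally disjoint arcs whose union carries $\pi_1(\Sigma)$, and subdivide each arc once. This gives a $(2,4)$-tight graph, which is sparse for every count, and we can contract it to an irreducible. Leaving one or two arcs unsubdivided gives tight examples for the constant counts $3$ and $2$.

Both parts of (C3) are needed for finiteness. For $\ell\equiv1$ on the sphere, take a path on three or more vertices with a loop bounding a face at each vertex. For the function on the annulus with $\ell(1)=2$ and $\ell=0$ otherwise, take a row of vertices, each with two winding loops, and join consecutive vertices by paths of length two. Each construction gives infinitely many tight graphs in which no contraction is defined.

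Supermodularity was used only to bound the number of triangles. We have not been able to remove it when $\ell(1)\le3$.

\begin{conj}\label{conj_all}
The second bound of Theorem \ref{thm_main} holds for every count.
\end{conj}

\end{document}
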